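# Matrix elements of equidistant spins in the 2D Ising model on the finite lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Ising model on a periodic square lattice with $N=n\ell$ columns, we find all matrix elements of the product of $n$ equidistant spins between eigenstates of the transfer matrix. The answer is factorized, includes the phases, and holds on both sides of the critical point. The formula of Bugrij and Lisovyy is the case $n=1$. We deduce closed expressions for the corresponding $n$-point function on the cylinder, for its massive scaling limit, and for thermal correlators of the quantum Ising chain, including the autocorrelation at imaginary time $\beta/2$.

## 1. Spectrum and eigenstates of the transfer matrix

Kaufman [1] diagonalized the periodic Ising transfer matrix by free fermions. We recall the result with fixed phases (see [2, §2]). Let $\mathcal K_x>0$ be the coupling within a row and $\mathcal K_y>0$ the coupling between rows. Put $\tanh\mathcal K^*=e^{-2\mathcal K_y}$, and let $s_x,s_y,s^*$ and $c_x,c_y,c^*$ be the hyperbolic sines and cosines of the doubled couplings. If $X_j$ reverses the spin $\sigma_j$, then
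$$V=(2s_y)^{N/2}V_x^{1/2}V_yV_x^{1/2},\qquad V_x=e^{\mathcal K_x\sum_j\sigma_j\sigma_{j+1}},\qquad V_y=e^{\mathcal K^*\sum_jX_j}.$$

Introduce
$$G(z)=s_xc^*-s^*\left(z\sinh^2\mathcal K_x+z^{-1}\cosh^2\mathcal K_x\right)=\mathrm{const}\cdot(1-\alpha_1z)(1-\alpha_2/z),$$
where $\alpha_1=e^{-2\mathcal K_y}\tanh\mathcal K_x$ and $\alpha_2=e^{-2\mathcal K_y}\coth\mathcal K_x$. The ferromagnetic phase is $s_xs_y>1$, that is, $\alpha_2<1$. For $0<p<2\pi$ define $\gamma>0$ and $|\varphi|<\pi$ by
$$G(e^{ip})=e^{i\varphi(p)}\sinh\gamma(p),\qquad \cosh\gamma(p)=c_xc^*-s_xs^*\cos p. \tag{1}$$
For the zero mode we set $\varphi(0)=0$ and $\gamma(0)=2(\mathcal K_x-\mathcal K^*)$, which is negative in the paramagnetic phase.

Vectors that are even under spin reversal form the Neveu–Schwarz (NS) sector, with $\kappa=-1$. Odd vectors form the Ramond (R) sector, with $\kappa=1$. Let $\Gamma_j=X_0\cdots X_{j-1}\sigma_j$, $\Gamma_j'=i\Gamma_jX_j$ and $\Gamma_N=\kappa\Gamma_0$. For $p\in[0,2\pi)$ with $e^{iNp}=\kappa$, the annihilation operators are
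$$\psi_p=\frac1{2\sqrt N}\sum_{j=0}^{N-1}e^{-ip(j+1/2)}\left(e^{-i\varphi(p)/2}\,\Gamma'_j+ie^{i\varphi(p)/2}\,\Gamma_{j+1}\right). \tag{2}$$
In either phase, the eigenstates of $V$ are the states with an even number of particles,
$$\langle p_1,\dots,p_K|=\langle\emptyset|\psi_{p_1}\cdots\psi_{p_K},\qquad |q_1,\dots,q_L\rangle=\psi^\dagger_{q_1}\cdots\psi^\dagger_{q_L}|\emptyset\rangle .$$
The eigenvalue of the ket is $(2s_y)^{N/2}\exp\{\frac12\sum_q\gamma(q)-\sum_j\gamma(q_j)\}$. The vacuum is the nondegenerate leading eigenvector of its sector. We take both vacua real and normalized, with ${}_{NS}\langle\emptyset|\sigma_0|\emptyset\rangle_R>0$. Section 4 shows that this element is not zero.

Our aim is to compute, for $N=n\ell$, all matrix elements of
$$\mathcal O=\sigma_0\,\sigma_\ell\,\sigma_{2\ell}\cdots\sigma_{(n-1)\ell}.$$
If the bra lies in the sector $\kappa$, only kets from the sector $(-1)^n\kappa$ need to be considered.

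## 2. Form factors of one spin

Write $p_{K+j}=q_j$, and put $\epsilon_i=1$ for the particles of the bra and $\epsilon_i=-1$ for those of the ket. Let $\rho=\sqrt{s_x/s_y}$ and $p^{(j)}=p-\pi j/\ell$. In our conventions, the matrix element of $\sigma_0$ on a ring of $\ell$ sites is $i^{(K+L)/2}F$, where
$$F=\sqrt{\xi\xi_T}\,\prod_i\Lambda_0(p_i)\prod_{i<j}\left(\frac{\rho\,\sin\frac{p_i-p_j}2}{\sinh\frac{\gamma(p_i)+\gamma(p_j)}2}\right)^{\epsilon_i\epsilon_j}, \tag{3}$$
$$(\xi\xi_T)^4=\Bigl(1-\frac1{s_x^2s_y^2}\Bigr)\prod_{i,j=0}^{2\ell-1}\Bigl[\sinh\tfrac{\gamma(\pi i/\ell)+\gamma(\pi j/\ell)}2\Bigr]^{-(-1)^{i+j}},$$
$$\Lambda_0(p)^2=\frac{\rho}{\ell\sinh\gamma(p)}\prod_{j=0}^{2\ell-1}\Bigl[\sinh\tfrac{\gamma(p)+\gamma(p^{(j)})}2\Bigr]^{(-1)^j}.$$
Arguments of $\gamma$ are reduced modulo $2\pi$, and all roots are positive.

Bugrij and Lisovyy [3, 4] conjectured this formula, guided by the continuum expression of Fonseca and Zamolodchikov [5]. It was proved by separation of variables in [6]. Iorgov and Lisovyy [2], building on work of Hystad and Palmer (see [7]), gave a second proof by elliptic Cauchy determinants. Later results cover general free-fermion lattices [8], twist fields of a lattice Dirac fermion [9], the critical chain [10] and a Kramers–Wannier interface [11].

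Each of these results concerns a single field. For several spins they leave sums over complete sets of intermediate states. Even the scaled two-point function on the cylinder is in general known through Fredholm determinants and nonlinear differential equations [12]. We are not aware of an earlier factorized formula for distant spins away from criticality.

Our starting point is that $\mathcal O$ shifts the Bloch phase of a fermion over $\ell$ sites by $\pi$. The problem therefore splits into independent blocks, much as replica twist fields split into $U(1)$ twist fields [13]. In the ferromagnetic phase, a generic block has the rotation matrices of the Dirac twist field of charge $1/2$, found by Gavrylenko, Iorgov and Lisovyy [9]. We evaluate the blocks by the method of [2, 9], extended to the paramagnetic phase. The reduction, the resulting $n$-spin formula and the correlators of Section 5 are the new results.

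## 3. General formula

Assume $s_xs_y\ne1$. Critical matrix elements are limits of those below, because our eigenvectors depend continuously on the couplings.

Let $\vartheta_1,\dots,\vartheta_4$ be the Jacobi theta functions of nome $e^{-2t}$, where
$$\vartheta_2^2(0)/\vartheta_3^2(0)=k=\min\{s_xs_y,\,(s_xs_y)^{-1}\}.$$
Put $H=\vartheta_1/\vartheta_4(0)$ and $\Theta=\vartheta_4/\vartheta_4(0)$. The phase enters through the following choices.

| phase | $\vartheta$ | $\tilde\vartheta$ | $\vartheta_{[r]}$, $r$ even | $\vartheta_{[r]}$, $r$ odd |
|---|---|---|---|---|
| ferromagnetic | $\vartheta_3$ | $\vartheta_2$ | $\vartheta_4$ | $\vartheta_1$ |
| paramagnetic | $\vartheta_2$ | $\vartheta_3$ | $\vartheta_1$ | $\vartheta_4$ |

Define
$$u_p=u(p)=\mathrm{const}\int_0^p\frac{dp'}{\sinh\gamma(p')},\quad u(2\pi)=\pi,\qquad\quad d(p)^2=\frac{\rho\,\Theta(2u_p)}{\sinh\gamma(p)} .$$
For $e^{i\ell p}=\omega$ we set
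$$\eta_\omega=\sum_{j=0}^{2\ell-1}(-1)^ju(p^{(j)})-\frac\pi2,\qquad \xi_\omega=\prod_{i,j=0}^{2\ell-1}\Theta\bigl(u(p^{(i)})+u(p^{(j)})\bigr)^{-(-1)^{i+j}/2}, \tag{4}$$
$$\Lambda(p)^2=\frac{\rho}{\ell\sinh\gamma(p)}\prod_{j=0}^{2\ell-1}\left[\frac{\Theta^2\bigl(u_p+u(p^{(j)})\bigr)}{d(p^{(j)})}\right]^{(-1)^j}. \tag{5}$$
The quantities (4) depend on $p$ only through $\omega$.

Assign to each particle its *class* $\omega_i=\epsilon_ie^{i\ell p_i}$. All classes satisfy $\omega^n=\kappa$, where $\kappa$ refers to the bra. With $u_i=u(p_i)$, put
$$r_\omega=\sum_{\omega_i=\omega}\epsilon_i,\qquad U_\omega=\sum_{\omega_i=\omega}\epsilon_iu_i-\sum_{\omega_i=\bar\omega}\epsilon_iu_i .$$
Arrange the classes so that each $\omega$ with $\operatorname{Im}\omega>0$ is followed immediately by $\bar\omega$. Let $\varpi$ be the permutation that sorts $p_1,\dots,p_{K+L}$ by class and keeps the order within each class.

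**Theorem.** *The matrix element of $\mathcal O$ vanishes unless $r_1$ and $r_{-1}$ are even and $r_\omega=r_{\bar\omega}$ for all $\omega$. Under these conditions*
$$\langle p_1,\dots,p_K|\,\mathcal O\,|q_1,\dots,q_L\rangle=i^{(K+L)/2}\operatorname{sgn}\varpi\prod_{\omega^n=\kappa,\ \operatorname{Im}\omega\ge0}F_\omega . \tag{6}$$
*For $\omega=\pm1$, the factor $F_\omega$ is the expression (3) evaluated on the particles of class $\omega$. For $\operatorname{Im}\omega>0$, with $r=r_\omega$,*
$$F_\omega=(-1)^{\frac{r(r+1)}2}\,\xi_\omega\,\frac{\vartheta_{[r]}(\eta_\omega-U_\omega)}{\vartheta(0)}\prod_{\omega_i\in\{\omega,\bar\omega\}}\!\!\Lambda(p_i)\;\frac{\prod\limits_{i<j,\ \omega_i=\omega_j\in\{\omega,\bar\omega\}}H(u_i-u_j)^{\epsilon_i\epsilon_j}}{\prod\limits_{\omega_i=\omega,\ \omega_j=\bar\omega}\Theta(u_i-u_j)^{\epsilon_i\epsilon_j}}\,. \tag{7}$$

For $n=1$ there is a single class, and (6) reduces to (3).

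As an illustration, take $N=n=2$ in the NS sector. The momenta are $\pi/2$ and $3\pi/2$, and the classes are $\pm i$. With $v=2u(\pi/2)$ we have
$$\eta_i=v-\pi/2,\qquad \xi_i=1/\Theta(v),\qquad \Lambda^2=\rho\,\Theta^2(v)/\sinh\gamma(\pi/2).$$
The identities (10) and (11) below turn (6) into
$$\langle\emptyset|\mathcal O|\emptyset\rangle=-\langle\tfrac{3\pi}2,\tfrac\pi2|\mathcal O|\tfrac\pi2,\tfrac{3\pi}2\rangle=\cos\varphi,\qquad \langle\tfrac\pi2,\tfrac{3\pi}2|\mathcal O|\emptyset\rangle=-i\sin\varphi,$$
where $\varphi=\varphi(\pi/2)$ and $\tan\varphi=s^*/(s_xc^*)$. This agrees with direct diagonalization. Indeed, on the even subspace $V\propto c_xc^*+s_xc^*\mathcal O+s^*X_0$, and $X_0$ anticommutes with $\mathcal O$.

## 4. Proof

### 4.1. Splitting into classes

Conjugation by $\sigma_m$ changes the sign of $\Gamma_j$ for $m<j<N$ and of $\Gamma'_j$ for $m\le j<N$. Hence conjugation by $\mathcal O$ multiplies the pair $\Gamma'_j,\Gamma_{j+1}$ by $-(-1)^{\lfloor j/\ell\rfloor}$. For $j=N-1$ this remains true if $\Gamma_N$ of the ket sector is replaced by $\Gamma_N$ of the bra sector.

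Put $\tilde\psi_q=\mathcal O\psi_q\mathcal O$. Summing first over the $n$ cells and then within a cell, we obtain from (2)
$$\{\psi_p,\tilde\psi_q^\dagger\}=iD(p,q)\quad\text{if }e^{i\ell(p-q)}=-1,\qquad \{\psi_p,\tilde\psi_q\}=C(p,q)\quad\text{if }e^{i\ell(p+q)}=-1, \tag{8}$$
and zero otherwise. Here
$$D(p,q)=\frac{\cos\frac{\varphi(p)-\varphi(q)}2}{\ell\sin\frac{p-q}2},\qquad C(p,q)=\frac{\sin\frac{\varphi(p)+\varphi(q)}2}{\ell\sin\frac{p+q}2}.$$

For a class $\omega$, let $\mathcal A=\{p:e^{i\ell p}=\omega\}$ and $\mathcal B=\{q:e^{i\ell q}=-\omega\}$. Let $D_\omega$ be the restriction of $D$ to $\mathcal A\times\mathcal B$. We shall see that every $D_\omega$ is invertible. The overlap formula for Fock vacua and Wick's theorem ([2, §3], [9, (17)–(22)]) then give
$$|\langle\emptyset|\mathcal O|\emptyset\rangle|^2=\prod_{\omega^n=\kappa}|\det D_\omega|,\qquad \langle\{p\}|\mathcal O|\{q\}\rangle=\langle\emptyset|\mathcal O|\emptyset\rangle\operatorname{Pf}T. \tag{9}$$
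The skew matrix $T$ consists of the pairings of $\psi_{p_1},\dots,\psi_{p_K},\tilde\psi^\dagger_{q_1},\dots,\tilde\psi^\dagger_{q_L}$, taken in this order, for the functional $\langle Y\rangle=\langle\emptyset|Y\mathcal O|\emptyset\rangle/\langle\emptyset|\mathcal O|\emptyset\rangle$.

The vacuum element is nonnegative. To see this, consider the average of $\mathcal O$ on the infinite cylinder, with one additional spin inserted far away on each side where the sector is R. The average is nonnegative by the first Griffiths inequality [14]. As the additional spins recede, it is asymptotic to a positive multiple of $\langle\emptyset|\mathcal O|\emptyset\rangle$.

### 4.2. Elliptic parametrization

In this subsection, $\gamma>0$ and $\varphi$ are continued smoothly from $(0,2\pi)$ to the real line. This differs from Section 1 only for the paramagnetic zero mode, which is treated in 4.5. Put $\lambda_p^2=\rho/(\ell\sinh\gamma(p))$.

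**Lemma.** *One has $2H'(0)\,u'(p)=\ell\lambda_p^2$. Moreover, with $v=u_p-u_q$,*
$$D(p,q)=\lambda_p\lambda_q\frac{\vartheta(v)}{\vartheta(0)H(v)},\qquad C(p,q)=\lambda_p\lambda_q\frac{\tilde\vartheta(v)}{\vartheta(0)\Theta(v)}, \tag{10}$$
$$\sin\tfrac{p-q}2=\frac{H(v)\,\Theta(u_p+u_q)}{d(p)d(q)},\qquad \sinh\tfrac{\gamma(p)+\gamma(q)}2=\frac{\rho\,\Theta(v)\,\Theta(u_p+u_q)}{d(p)d(q)}. \tag{11}$$

*Proof.* The functions $z=e^{ip}$ and $Y=\sinh\gamma$ lie on the elliptic curve $Y^2=G(z)G(1/z)$. Its branch points are $\alpha_1<\alpha<\alpha^{-1}<\alpha_1^{-1}$, where $\alpha=\min(\alpha_2,\alpha_2^{-1})$. The differential $du$ is holomorphic. Its periods are $\pi$, along the unit circle, and an imaginary number $2it$, around $[\alpha,\alpha^{-1}]$.

The involutions $z\mapsto1/z$ and $Y\mapsto-Y$ act as $u\mapsto-u$ and $u\mapsto it-u$. The region $|z|<1$ is the strip $0<\operatorname{Im}u<t$. The points $\alpha$ and $\alpha_1$ lie at $it/2$ and $\pi/2+it/2$.

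Comparing divisors, we find that $(z-\alpha_1)/(1-\alpha_1z)$ is a constant multiple of $\vartheta_2^2(x)/\vartheta_3^2(x)$, where $x=u-it/2$. Its values at $z=\alpha^{\pm1}$ are $k^{\pm1}$. So the constant is $1$, the number $t$ is the one defined in Section 3, and
$$\zeta(x):=z\bigl(x+\tfrac{it}2\bigr)=\frac{\alpha_1\vartheta_3^2(x)+\vartheta_2^2(x)}{\vartheta_3^2(x)+\alpha_1\vartheta_2^2(x)}. \tag{12}$$
For real $x$, the function $\zeta$ is even and takes values in $[\alpha_1,\alpha]$.

We shall repeatedly use the shift formulas
$$(\vartheta_1,\vartheta_4,\vartheta_2,\vartheta_3)(v+it)=e^{t/2-iv}\,(i\vartheta_4,\,i\vartheta_1,\,\vartheta_3,\,\vartheta_2)(v). \tag{13}$$

Fix $q$, put $g=e^{i\varphi}=G(z)/Y$, and regard
$$\Psi=\frac{\ell^2D(p,q)^2}{4u'(p)u'(q)}=\mathrm{const}\cdot(z-\alpha_1)(1-\alpha_2z)\left(\frac{g+g_q}{z-z_q}\right)^2$$
as a function of $u=u_p$. It is elliptic. The prefactor cancels the poles of $g$, and $g+g_q$ vanishes at $it-u_q$. Thus the only pole is at $u_q$, where $\Psi\sim v^{-2}$. All zeros have even order. It follows that
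$$\Psi=\bigl[\vartheta_1'(0)\vartheta_j(v)/(\vartheta_j(0)\vartheta_1(v))\bigr]^2\qquad\text{for some } j\in\{2,3,4\}.$$

The shift $u\mapsto u+it$ sends $(z,Y,g)$ to $(1/z,-Y,-1/g)$. It therefore turns $\Psi$ into $-\ell^2C(p,q)^2/(4u'(p)u'(q))$. By (1),
$$C(q,q)=\frac{s^*}{\ell\sinh\gamma(q)}>0,$$
which excludes $j=4$. Under $p\mapsto p+2\pi$, the function $D$ is antiperiodic in the ferromagnetic phase and periodic in the paramagnetic phase. Hence $\vartheta_j=\vartheta$.

Taking square roots, with signs fixed at $p=q$, gives (10) with $2H'(0)u'(p)/\ell$ in place of $\lambda_p^2$. These two quantities agree, by the value of $C(q,q)$ and the relation $\tilde\vartheta(0)/\vartheta(0)=(s_xs_y)^{-1/2}$.

Finally, let $f$ be an elliptic function of order two with $f(u_0-u)=f(u)$. Then $f(u)-f(w)$ equals $\vartheta_1(u-w)\vartheta_1(u+w-u_0)$ times a function of $u$ and a function of $w$. Apply this to $f=z$, with $u_0=it$ and $w=u_q$. Apply it also to $f=e^{\gamma}$, with $u_0=0$ and $w=u_q+it$. This gives (11) up to one-variable factors, and these are fixed by letting $p\to q$. ∎

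### 4.3. The vacuum element

We use the Frobenius identity [15], valid for complex $w,x_i,y_j$:
$$\det\left[\frac{\vartheta(w-x_i+y_j)}{\vartheta(w)H(x_i-y_j)}\right]=\frac{\vartheta(w-\sum x_i+\sum y_j)}{\vartheta(w)}\,\frac{\prod_{i<j}H(x_i-x_j)H(y_j-y_i)}{\prod_{i,j}H(x_i-y_j)}. \tag{14}$$

Fix $p_0$ with $e^{i\ell p_0}=\omega$. Represent $\mathcal A$ and $\mathcal B$ by the points $p_0^{(j)}$ with even and odd $j$, respectively. Then
$$\delta:=\sum_{\mathcal A}u_p-\sum_{\mathcal B}u_q=\frac\pi2+\eta_\omega .$$
Apply (14) with $w=0$ to $D_\omega$, and eliminate $H$ by (11). The sines assemble into the Cauchy determinant of $[\ell\sin\frac{p-q}2]^{-1}$. This matrix is unitary, so that determinant has modulus one. The factors $d$ cancel, and we are left with
$$|\det D_\omega|=\xi_\omega\,|\vartheta(\delta)|/\vartheta(0). \tag{15}$$

We now locate $\delta$. For real $x$ define
$$\Omega(x)=\ln\frac{\omega-\zeta(x)^\ell}{\omega+\zeta(x)^\ell},\qquad \Omega_m=\frac1\pi\int_0^\pi\Omega(x)\cos2mx\,dx, \tag{16}$$
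using the principal logarithm. Expand $u(p)=p/2+2\sum_{m\geq1}A_m\sin(mp)/m$. A contour shift gives
$$A_m=\frac1{2\pi}\int_0^\pi z^m\,du=\frac1{2\pi}\int_0^\pi\zeta^m\,dx.$$
Only odd multiples of $\ell$ survive in the alternating sum (4). Therefore
$$\eta_\omega=4\sum_{j\ \mathrm{odd}}\frac{A_{j\ell}\operatorname{Im}\omega^j}{j}=\operatorname{Im}\Omega_0 . \tag{17}$$

In particular, $\eta_{\bar\omega}=\eta_{-\omega}=-\eta_\omega$. Since $\operatorname{Im}\Omega=\arg(1-\zeta^{2\ell}+2i\zeta^\ell\operatorname{Im}\omega)$, we have $0<\eta_\omega<\pi/2$ when $\operatorname{Im}\omega>0$. So (15) is nonzero for nonreal classes in both phases, and for real classes in the ferromagnetic phase. It takes the same value at $\omega$ and $\bar\omega$.

### 4.4. Pairings and nonreal classes

Suppose $\vartheta(\delta)\neq0$. By (8), for $q\in\mathcal B$,
$$\tilde\psi_q=-i\sum_{p\in\mathcal A}D(p,q)\psi_p+\sum_{p'\in-\mathcal A}C(p',q)\psi^\dagger_{p'}.$$
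Inside $\langle\,\cdot\,\rangle$, the operator $\tilde\psi_q$ gives zero on the right and $\psi_p^\dagger$ gives zero on the left. Hence
$$\langle\psi_p\tilde\psi_q^\dagger\rangle=i(D_\omega^{-1})_{qp},\qquad \sum_{p\in\mathcal A}\langle\psi_{p'}\psi_p\rangle D(p,q)=-iC(p',q)\quad(p'\in-\mathcal A). \tag{18}$$
All other pairings of $\psi_p$, $p\in\mathcal A$, that occur in $T$ solve the homogeneous system and vanish.

Put $S(v)=\vartheta(v)/(\vartheta(0)H(v))$ and
$$\mathcal R(x)=\frac{\prod_{\mathcal A}H(x-u_p)}{\prod_{\mathcal B}H(x-u_q)},\qquad \Pi(x)=\frac{\prod_{\mathcal A}\Theta(x+u_p)}{\prod_{\mathcal B}\Theta(x+u_q)},\qquad \Delta=\frac{\prod_{\mathcal A}d(p)}{\prod_{\mathcal B}d(q)} .$$
Cramer's rule and (14) show that the system $\sum_{p\in\mathcal A}c_p(x)S(u_p-u_q)=S(x-u_q)$, $q\in\mathcal B$, has the solution
$$c_p(x)=\frac{\vartheta(\delta+x-u_p)}{\vartheta(\delta)H(x-u_p)}\,\frac{H'(0)\,\mathcal R(x)}{\mathcal R'(u_p)} .$$
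Comparing (18) with this system, and using (10) and (13), we obtain
$$\langle\psi_p\tilde\psi_q^\dagger\rangle=\frac{iH'(0)}{\lambda_p\lambda_q}\operatorname*{Res}_{x=u_q}c_p(x),\qquad \langle\psi_{p'}\psi_p\rangle=\frac{\lambda_{p'}}{\lambda_p}\,c_p(u_{p'}+it).$$

By (11) and (13), for real $p$ and $x$,
$$\mathcal R(u_p)=\frac{\Delta}{\Pi(u_p)}\tan\frac{\ell(p-p_0)}2,\qquad \mathcal R(x+it)=e^{i\delta}\,\Pi(-x).$$
In terms of the leg factors (5), for $p\in\mathcal A$, $q\in\mathcal B$ and $p'\in-\mathcal A$, this gives
$$\frac{H'(0)}{\mathcal R'(u_p)}=\frac{\lambda_p\Lambda(p)}{\sqrt\Delta},\qquad H'(0)\operatorname*{Res}_{u_q}\mathcal R=-\lambda_q\Lambda(q)\sqrt\Delta,\qquad \Pi(-u_{p'})=\frac{\Lambda(p')\sqrt\Delta}{\lambda_{p'}} .$$
The two pairings are now explicit. The remaining ones follow by Hermitian conjugation and by $\omega\mapsto\bar\omega$, which replaces $\delta$ with $\pi-\delta$.

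To state the result, let $P,Q$ be the bra and ket particles of class $\omega$, and let $P',Q'$ be those of class $\bar\omega$. For $i\in P\cup Q'$ and $j\in Q\cup P'$, with $v=u_i-u_j$,
$$T_{ij}=\frac{i\,\Lambda(p_i)\Lambda(p_j)}{\vartheta(\delta)}\times\begin{cases}\vartheta(\delta-v)/H(v),&\epsilon_i\ne\epsilon_j,\\[2pt] \tilde\vartheta(\delta-v)/\Theta(v),&\epsilon_i=\epsilon_j.\end{cases} \tag{19}$$
A shift of one momentum by $2\pi$ multiplies (2) and (19) by the same sign. So (19) holds for momenta in $[0,2\pi)$.

Up to skew symmetry, there are no other nonzero pairings. Thus $\operatorname{Pf}T$ is $\operatorname{sgn}\varpi$ times a product of Pfaffians, one for each set $\{\omega,\bar\omega\}$. The selection rules of the theorem follow.

Let $\operatorname{Im}\omega>0$, and let $P,Q,P',Q'$ have $a,b,a',b'$ elements. Then $r=a-b=a'-b'$ and $m:=a+b'=b+a'$. The Pfaffian in the order $P,Q,P',Q'$ equals $(-1)^{m(m-1)/2+b'm}$ times the determinant of (19), with rows $P,Q'$ and columns $Q,P'$.

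Take $x_i=u_i$ on $P$ and $x_i=u_i+it$ on $Q'$. Take $y_j=u_j$ on $Q$ and $y_j=u_j+it$ on $P'$. By (13), apart from the factors $i\Lambda\Lambda$, the matrix (19) is that of (14) with $w=\delta$. Each shifted row is multiplied by $ie^{-i\delta}$, and each shifted column by its inverse.

Now remove the shifts from the right side of (14), again by (13). All exponentials cancel, and the powers of $i$ combine to
$$i^{-r+r(a+b)}=(-1)^{r(r-1)/2+rb}.$$
Writing every argument of $H$ in the order $P,Q,P',Q'$ costs a further sign $(-1)^{b(b-1)/2+a'(a'-1)/2+a'b'}$. The product of the three signs is $(-1)^{r(r-1)/2}$.

The Pfaffian of the block is therefore $i^m(-1)^{r(r-1)/2}$ times the products over particles in (7), times
$$\vartheta(\delta-U_\omega)/\vartheta(\delta)\quad(r\text{ even}),\qquad \tilde\vartheta(\delta-U_\omega)/\vartheta(\delta)\quad(r\text{ odd}).$$
By (9), the pair $\omega,\bar\omega$ contributes the factor (15) to the vacuum element. Multiply by it and substitute $\delta=\pi/2+\eta_\omega$, noting that $\vartheta_2(\delta)<0$. The result is $i^mF_\omega$.

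### 4.5. Real classes

First consider the ferromagnetic phase. For $\omega=\pm1$ we have $\delta=\pi/2$, and (19) becomes
$$T_{ij}=i\Lambda(p_i)\Lambda(p_j)\,\frac H\Theta(x_i-x_j),$$
where $x_i=u_i$ in the bra and $x_i=u_i+it$ in the ket. We use the elliptic Pfaffian identity for an even number of points ([16], [2, §6]):
$$\operatorname{Pf}\Bigl[\frac H\Theta(x_i-x_j)\Bigr]=\prod_{i<j}\frac H\Theta(x_i-x_j).$$

The sets $\mathcal A$ and $\mathcal B$ are now invariant under $p\mapsto-p$. Hence (11) gives $\Lambda=\Lambda_0$ and identifies the pair factors with those of (3). Together with $\vartheta_4(0)/\vartheta_3(0)=(1-k^2)^{1/4}$, it also gives $|\det D_\omega|=\xi\xi_T$. This proves the claim for the block.

For the paramagnetic phase we continue analytically in $\mathcal K_x$. With the conventions of Section 1, all entries in (8) are real-analytic for $\mathcal K_x>0$. The quantities $\xi\xi_T$ and $\Lambda_0$ are analytic and positive there, for the following reasons:

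- We have $\gamma(0)+\gamma(p)>0$ for $p\ne0$.
- The factor $\sinh\gamma(0)$ cancels inside $\Lambda_0(0)$.
- It also cancels inside $\xi\xi_T$, because $1-(s_xs_y)^{-2}=s_x^{-2}\sinh\gamma(0)\sinh\gamma(\pi)$.

So the identity $\det D_\omega=\pm\xi\xi_T\neq0$ persists for all $\mathcal K_x>0$. The solutions of (18) are then analytic, and their elementary expressions persist as well. The theorem is proved. ∎

## 5. Correlation functions and scaling limit

From now on $n$ is even. The average of $\mathcal O$ on the infinite cylinder is its NS vacuum element.

**Corollary 1.** *With $\Omega_m$ defined by (12) and (16),*
$$\langle\sigma_0\sigma_\ell\cdots\sigma_{(n-1)\ell}\rangle=\prod_{\substack{\omega^n=-1\\ \operatorname{Im}\omega>0}}\frac{\vartheta_{[0]}(\operatorname{Im}\Omega_0)}{\vartheta(0)}\,\exp\sum_{m\ge1}m\Bigl[\tanh(mt)(\operatorname{Re}\Omega_m)^2-\coth(mt)(\operatorname{Im}\Omega_m)^2\Bigr]. \tag{20}$$

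For two antipodal spins there is only one factor, with $\Omega=2i\arctan\zeta^\ell$.

*Proof.* In view of (6) and (17), it remains to compute $\xi_\omega$. The expansion $\ln\Theta(v)=\mathrm{const}-\sum_{m\ge1}\frac{\cos2mv}{m\sinh2mt}$ gives
$$\ln\xi_\omega=\sum_{m\ge1}\frac{\operatorname{Re}S_m^2}{2m\sinh2mt},\qquad S_m=\sum_{\mathcal A}e^{2imu_p}-\sum_{\mathcal B}e^{2imu_q}.$$
The number $S_m$ is the sum of the residues of $e^{2imu}\,d\ln\frac{z^\ell-\omega}{z^\ell+\omega}$ over one period of the strip $|\operatorname{Im}u|<t/2$. On the upper and lower edges, the logarithmic differential equals $d\Omega$ and $d\bar\Omega$, respectively. Integration by parts yields
$$S_m=m\left(e^{-mt}\Omega_m-e^{mt}\bar\Omega_m\right),$$
and (20) follows. ∎

Next, fix $\mathcal K_y$ and let $\mathcal K_x$ approach its critical value, while $\ell\to\infty$ and $-\ell\ln\alpha\to\mu>0$. Thus $\mu$ is the distance between neighbouring spins in units of the inverse fermion mass.

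**Corollary 2.** *In this limit $(1-k^2)^{-n/8}\langle\sigma_0\sigma_\ell\cdots\sigma_{(n-1)\ell}\rangle$ converges to*
$$\prod_{\substack{\omega^n=-1\\ \operatorname{Im}\omega>0}}\begin{Bmatrix}\cosh\\ \sinh\end{Bmatrix}\!\left(\frac{\operatorname{Im}\hat\Omega(0)}{2\pi}\right)\exp\int_0^\infty\frac{\nu\,d\nu}{4\pi^2}\Bigl[\tanh\tfrac{\pi\nu}2\,(\operatorname{Re}\hat\Omega(\nu))^2-\coth\tfrac{\pi\nu}2\,(\operatorname{Im}\hat\Omega(\nu))^2\Bigr], \tag{21}$$
*where $\cosh$ applies in the ferromagnetic phase, $\sinh$ in the paramagnetic phase, and*
$$\hat\Omega(\nu)=\int_{-\infty}^\infty d\theta\,\cos\nu\theta\;\ln\frac{\omega-e^{-\mu\cosh\theta}}{\omega+e^{-\mu\cosh\theta}} .$$

*Proof.* Here $t\to0$. Put $\theta=\pi x/t$, $E=-\ln\zeta(x)$, $E_0=-\ln\alpha$ and $E_1=-\ln\alpha_1$. Then $E_0\to0$ and $E_1\to4\mathcal K_y$. For $|x|\le\pi/2$, the definition of $u$ gives
$$|\theta|=\frac\pi2\,\frac{\int_{E_0}^Ew(s)\,ds}{\int_0^{E_0}w(s)\,ds},\qquad w(s)=\bigl|(\cosh s-\cosh E_0)(\cosh E_1-\cosh s)\bigr|^{-1/2}.$$
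Substituting $s=E_0s'$ shows that $E/E_0\to\cosh\theta$ for fixed $\theta$.

On $[0,E_1]$, the weight $w$ is uniformly comparable to $|(s^2-E_0^2)(E_1-s)|^{-1/2}$. Hence, with a constant $M$ that does not depend on $\ell$,
$$|\theta|\le M\bigl(1+\ln(E/E_0)\bigr),\qquad |dE/d\theta|\le ME .$$
Also, $\Omega$ is a smooth function of $e^{-\ell E}$ that vanishes at zero, and $e^{-\ell E}$ stays away from $1$. So $\Omega$ and $d\Omega/d\theta$ are dominated by a fixed function that decays doubly exponentially in $|\theta|$.

Put $\nu_m=2mt/\pi$. Dominated convergence gives $\pi^2\Omega_m/t-\hat\Omega(\nu_m)\to0$ uniformly in $m$. The series in (20) is thus a Riemann sum for the integral in (21). By Parseval's identity for $d\Omega/d\theta$, its part with $\nu_m>\nu$ is uniformly $O(1/\nu)$ for $\nu\ge1$. Hence the series converges to the integral.

Finally, $\eta_\omega=O(t)$, and Poisson summation gives
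$$\vartheta_4(\eta_\omega)/\vartheta_4(0)=\cosh\frac{\pi\eta_\omega}{2t}+o(1),\qquad \vartheta_1(\eta_\omega)/\vartheta_4(0)=\sinh\frac{\pi\eta_\omega}{2t}+o(1).$$
Since $\vartheta_4(0)/\vartheta(0)\sim(1-k^2)^{1/4}$ in both phases, (21) follows. ∎

The periodic direction can also be read as imaginary time. Consider the infinite chain $\mathcal H=-J\sum\sigma^z_j\sigma^z_{j+1}-h\sum\sigma^x_j$, with $J,h>0$ and $J\ne h$, at inverse temperature $\beta$. Write $\sigma(\tau)=e^{\tau\mathcal H}\sigma^z_0e^{-\tau\mathcal H}$.

**Corollary 3.** *The thermal average $\langle\sigma(\frac{n-1}n\beta)\cdots\sigma(\frac1n\beta)\,\sigma(0)\rangle$ is given by the right side of (20), with $k=\min(h/J,J/h)$ and with $\zeta(x)^\ell$ replaced by*
$$\exp\left\{-\frac{2\beta(J+h)}n\,\frac{\vartheta_3^2(x)-\vartheta_2^2(x)}{\vartheta_3^2(x)+\vartheta_2^2(x)}\right\}. \tag{22}$$
*The ferromagnetic choice of theta functions applies when $h<J$.*

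*Proof.* Take $\mathcal K_y=\beta J/N$ and $e^{-2\mathcal K_x}=\tanh(\beta h/N)$, and let $\ell\to\infty$. Then $s_xs_y\to J/h$ and $\alpha_1=e^{-2\beta(J+h)/N}$. By (12), $\zeta^\ell$ converges to (22) uniformly, together with its derivative. So (20) converges to the stated expression.

By the Griffiths inequalities [14], the cylinder average lies between the averages on a finite piece of the cylinder with free ends and with plus ends. For a fixed piece, the Trotter formula shows that these two bounds converge to the corresponding averages in finite quantum chains. As the piece grows, both tend to the infinite-chain correlator. This last step uses Araki's theorems [17]: for a one-dimensional finite-range interaction, the imaginary-time evolution of a local operator converges in norm, and the equilibrium state is unique. ∎

As a check, let $n=2$ and $J\to0$. Then (20) and (22) give $\sin(2\arctan e^{-\beta h})=1/\cosh\beta h$, which is the value for an isolated spin.

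Equal spacing is used in (8), where it makes the rotation of fermions block diagonal. We make no claim about factorization for other arrangements of spins.
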